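\documentclass[draftclsnofoot,onecolumn,journal,a4paper]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\yb}{\bar{\mathbf{y}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title{Exact Latency Limits for Fog Networks That Cache Half the Library, and a Converse Beyond the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study content delivery in a Fog-Radio Access Network (F-RAN) with $M\geq3$ cache-aided Edge Nodes (ENs), $K$ users, fronthaul links and out-of-band Device-to-Device (D2D) links. Apart from special regimes, the minimum Normalized Delivery Time (NDT) of this system has been known only to within a factor of two of a cut-set bound. We determine it exactly, for all fronthaul rates $r_F$ and D2D rates $r_D$, when each EN caches a fraction $\mu\geq1/2$ of the library and $K\leq M+1$, and for every $K$ when $\mu\geq(M+1)/(2M)$. For $M=K$, it equals $1+(1-\mu)/\max\{K-1,r_F,r_D\}$. The optimal scheme uses a coded placement that confines all the interference left by imperfect zero forcing to one dimension at one user. We also show that the cut-set bound is not the answer in general: for all $M,K\geq3$, without fronthaul and D2D links, it is strictly loose at every corner point between its extreme segments. This converse holds for arbitrary codes and almost all channels, and rests on entropic sumset inequalities.
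\end{abstract}

\section{Introduction}
A Fog-Radio Access Network (F-RAN) can manage interference in three ways. Edge Nodes (ENs) can cooperate through the content that they cache, a cloud processor can precode for them over fronthaul links, and users can help one another over Device-to-Device (D2D) links. For two ENs and two users, Karasik, Simeone and Shamai \cite{kss18} found the minimum high signal-to-noise ratio (SNR) latency as a function of all three resources. They left larger networks open.

The obstacle in larger networks is the wireless segment. With $K$ ENs and $K$ users, full caches allow Zero Forcing (ZF) and give $K$ Degrees of Freedom (DoF), while disjoint caches give about $K/2$. Between these extremes, the published schemes do little better than time sharing, whereas the cut-set bound stays close to the ZF value. In this paper, we show that the bound is exact once the ENs cache about half of the library, and that it fails at smaller cache sizes.

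\textbf{Related Work:} Maddah-Ali and Niesen \cite{mn} introduced the cache-aided interference channel and gave a scheme for three transmitters and three receivers. Sengupta, Tandon and Simeone \cite{sts} derived a cut-set bound on the Normalized Delivery Time (NDT) of a general F-RAN and showed that it is tight to within a factor of two. The same factor was obtained with D2D links in \cite{kss20}. Schemes that combine ZF with interference alignment were given in \cite{xu,girgis17}. For $K$ ENs and $K$ users with caching alone, these works give the minimum NDT at fractional cache sizes $\mu=1/K$ and $\mu\geq1-1/K$. In between, they achieve an NDT of about $2-\mu$ when $K$ is large. Under uncoded placement, a stronger lower bound holds \cite{girgis17,girgis18}. Reference \cite{girgis17} asks whether this is because uncoded placement is suboptimal or because the cut-set bound is unachievable. We show that both are true.

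Our scheme builds on asymptotic and real interference alignment \cite{cj,motahari}. Operating on formal polynomials in the channel gains is an idea used in \cite{sa}, and our partial-fraction identity is related to cross-subspace alignment \cite{csa}. Coded placement has been combined with alignment in partially connected networks \cite{roushdy}. Sumset inequalities were used in \cite{eo,wsv} to bound the DoF of interference channels with rational gains. Here they are applied to generic gains.

\textbf{Main Contributions:} First, in Sec.~\ref{sec:scheme}, we present a coded placement with which $K$ ENs, each storing half of the library, deliver $K-K/(2K-1)$ DoF, as against about $2K/3$ for the schemes above. Second, in Sec.~\ref{sec:min}, we characterize the minimum NDT of the D2D-aided F-RAN for any number of ENs and users, for all fronthaul and D2D rates, and for all cache sizes above a threshold that never exceeds $1/2+1/(2M)$. Third, in Sec.~\ref{sec:beyond}, we prove that the cut-set bound is strictly loose at certain smaller cache sizes in every network with at least three ENs and three users. To our knowledge, this is the first converse for the model that improves on the cut-set bound without restricting the intra-file code.

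\section{System Model}
We use the model of \cite{kss18}, extended to general networks as in \cite{kss20}. There are $M\geq3$ ENs, $K\geq2$ users, and a library of $N\geq K$ independent uniform files $f_1,\ldots,f_N$ of $L$ bits each. We write $[a]=\{1,\ldots,a\}$ and $J=\min\{M,K\}$. All nodes have one antenna. Over $T_E$ channel uses, user $k$ receives
\begin{equation}
\by_k=\sum_{m=1}^M h_{km}\bx_m+\mathbf z_k ,
\end{equation}
where $\bx_m\in\mathbb C^{T_E}$ has average power at most $P$ and the noise samples are independent $\mathcal{CN}(0,1)$ variables. The matrix $\bH=[h_{km}]$ is drawn from a distribution with a density, stays constant during delivery, and is known to all nodes. Each EN has a fronthaul link of capacity $r_F\log P$. Each user has an out-of-band D2D link of capacity $r_D\log P$ on which it broadcasts to the other users.

\subsection{Caching, Delivery and D2D Transmission}
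\subsubsection{Caching Policy} EN $m$ stores a function $s_{m,n}$ of each file $f_n$, with $H(s_{m,n})\leq\mu L$. Coding within a file is allowed, and coding across files is not. The cache $s_m=(s_{m,1},\ldots,s_{m,N})$ depends on neither $\bH$ nor the demands. All later operations may depend on both.
\subsubsection{Fronthaul Policy} Once the demands $d_1,\ldots,d_K\in[N]$ are known, the cloud sends EN $m$ a function $\mathbf u_m$ of the library, with $H(\mathbf u_m)\leq T_Fr_F\log P$.
\subsubsection{Edge Transmission Policy} EN $m$ then transmits a function $\bx_m$ of $(s_m,\mathbf u_m)$.
\subsubsection{D2D Policy} The users then interact for $T_D$ symbols. Each symbol sent by user $k$ is a function of $\by_k$ and of the earlier D2D symbols. The whole message $\mathbf v_k$ of user $k$ satisfies $H(\mathbf v_k)\leq T_Dr_D\log P$.
\subsubsection{Decoding Policy} User $k$ estimates $f_{d_k}$ from $\by_k$ and the D2D messages. We denote by $P_e$ the largest error probability over users and demands.

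\subsection{Performance Metric}
A family of policies indexed by $(P,L)$ is feasible if, for almost every $\bH$ and all sufficiently large $P$, we have $P_e\to0$ as $L\to\infty$. Its fronthaul, edge and D2D latencies are
\begin{equation}
\delta_X=\lim_{P\to\infty}\lim_{L\to\infty}\frac{T_X\log P}{L},\qquad X\in\{F,E,D\},
\end{equation}
and its NDT is $\delta_F+\delta_E+\delta_D$. As usual in DoF analysis, we evaluate these limits for almost every $\bH$, rather than averaging the durations over $\bH$. The minimum NDT $\delta^*(\mu,r_F,r_D)$ is the infimum of the NDT over feasible families. The sum DoF is $K/\delta^*(\mu,0,0)$.

By memory sharing, i.e., by splitting the files between two policies, $\delta^*$ is convex in $\mu$ \cite[Lemma 1]{sts}. It is finite at $\mu=1/M$, and hence continuous on $(1/M,1)$.

\section{Coded Placement and Interference Alignment}\label{sec:scheme}
This section develops the schemes that do not use the fronthaul. We call a triple $(\mu,\delta,\rho)$ \emph{approachable} if, for every $\epsilon>0$, some feasible family has cache size at most $\mu+\epsilon$, $\delta_F=0$, $\delta_E\leq\delta+\epsilon$ and $r_D\delta_D\leq\rho+\epsilon$. If $\rho=0$, we require $\delta_D=0$. If $\rho>0$, we assume $r_D>0$.

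\begin{proposition}\label{prop:points}
The following triples are approachable:
\begin{align*}
&\text{(i)}\ \ \Big(\frac12,\,1+\frac1{2(K-1)},\,0\Big)\ \text{ for }K=M;
&&\text{(ii)}\ \ \Big(\frac12,\,\frac M{M-1},\,0\Big)\ \text{ for }K=M+1;\\
&\text{(iii)}\ \ \Big(\frac{M+1}{2M},\,\frac KM,\,0\Big)\ \text{ for }K\geq M+1;
&&\text{(iv)}\ \ \Big(\frac12,\,\frac KM,\,\frac1{2M}\Big)\ \text{ for }K=M+1;\\
&\text{(v)}\ \ \Big(\frac1M,\,1,\,1-\frac1M\Big)\ \text{ for }K=M;
&&\text{(vi)}\ \ \Big(\frac1{M-K+1},\,1,\,0\Big)\ \text{ for }K<M.
\end{align*}
\end{proposition}

The proof occupies the next three subsections. We first give the identity behind point (i), then a lemma that turns such identities into policies, and then the other points.

\subsection{The Algebraic Approach}\label{subsec:main}
Let $K=M$, ignore the noise, and write $\bH^{-1}=[g_{mk}]$. For a free parameter $\zeta\in\mathbb C$, define
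\begin{equation}\label{eq:theta}
\theta_{mk}=\frac{g_{mK}}{g_{mk}}-\zeta,\qquad m\in[M],\ k\in[K-1].
\end{equation}
Each user $k<K$ wants two symbols $\alpha_k$ and $\beta_k$. EN $m$ stores only the combination $\alpha_k-\theta_{mk}\beta_k$, and transmits
\begin{equation}\label{eq:key}
x_m=\sum_{k<K}g_{mk}(\alpha_k-\theta_{mk}\beta_k)=\sum_{k<K}g_{mk}(\alpha_k+\zeta\beta_k)-g_{mK}\sum_{k<K}\beta_k .
\end{equation}
The first sum on the right is the ZF signal, which no EN can compute. The error made by the ENs lies along the last column of $\bH^{-1}$. Therefore,
\begin{equation}\label{eq:keyout}
y_k=\alpha_k+\zeta\beta_k\quad(k<K),\qquad y_K=-\sum_{k<K}\beta_k .
\end{equation}
Users $1,\ldots,K-1$ each receive two clean dimensions, and all the interference falls into one dimension at user $K$. If the users take turns in the role of user $K$, each spends $2(K-1)+1$ dimensions on $2(K-1)$ symbols, which is point (i).

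The stored combination seems to depend on the channel, which is unknown during placement. To remove this dependence, we take $\alpha_k$ and $\beta_k$ to be polynomials in the variables $\theta_{mk}$, whose integer coefficients carry the data. Multiplication by $\theta_{mk}$ then merely shifts the array of coefficients. The values \eqref{eq:theta} are substituted only at delivery.

\subsection{Real Interference Alignment with Polynomial Symbols}
Let $\mathbb K$ be the field of rational functions, with real coefficients, of $\zeta$ and the entries of $\bH$. A \emph{pattern} is specified by a tuple $\theta$ of elements of $\mathbb K$ that are algebraically independent over $\mathbb R$, and by the following operations over the polynomial ring $R=\mathbb Z[\theta]$. User $k$ has a data vector $\mathbf w_k\in R^{a_k}$. Each EN stores $c_k$ fixed $R$-linear forms in $\mathbf w_k$, and transmits a $\mathbb K$-linear combination of all the forms that it stores.

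We say that a signal has \emph{dimension} $q$ if it is written as $\sum_{i=1}^q\phi_ip_i$, where $\phi_1,\ldots,\phi_q\in\mathbb K$ are linearly independent over $\mathbb R(\theta)$ and the \emph{coordinates} $p_i$ are $R$-linear forms in the data. We use two kinds of patterns.
\begin{itemize}
\item In an \emph{edge pattern}, the noiseless signal of user $k$ has dimension $q_k$, and its coordinates determine $\mathbf w_k$. We set $b=0$.
\item In a \emph{D2D pattern}, all $q_k$ are equal. Some users, called helpers, have signals of dimension $q_k$ and broadcast a total of $b$ of their coordinates. The signal of any other user has dimension $q_k$ after a $\mathbb K$-linear combination of the broadcast coordinates is subtracted. The coordinates of user $k$ and the broadcast together determine $\mathbf w_k$.
\end{itemize}

\begin{lemma}\label{lem:pattern}
For any pattern, the triple $(c/a,\,q/a,\,b/a)$ is approachable, where $a=\sum_ka_k$, $c=\sum_kc_k$ and $q=\sum_kq_k$.
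\end{lemma}

The proof is in Appendix~\ref{app:pattern}. The ratios $g_{mK}/g_{mk}$ and $\zeta$ are algebraically independent, and hence so are the $\theta_{mk}$ in \eqref{eq:theta} and $\zeta$. In particular, $1$ and $\zeta$ are linearly independent over $\mathbb R(\theta)$. Thus \eqref{eq:key}--\eqref{eq:keyout} is an edge pattern with $(a,c,q)=(2K-2,K-1,2K-1)$, which proves (i).

\subsection{The Remaining Patterns}
\emph{Point (ii):} Let $K=M+1$. Now let $[g_{mk}]$ be the inverse of the first $M$ rows of $\bH$, and put $\eta_k=\sum_mh_{Km}g_{mk}$, $\tilde g_{mk}=g_{mk}/\eta_k$ and $\tilde y_k=\eta_ky_k$ for $k\in[M]$. Without noise,
\begin{equation}
x_m=\sum_{k\leq M}\tilde g_{mk}\tilde y_k,\qquad y_K=\sum_{k\leq M}\tilde y_k .
\end{equation}
The map from $\bH$ to $(\tilde g,\eta)$ is birational. Hence $\zeta$ and the elements
\begin{equation}\label{eq:theta2}
\theta_{mk}=\zeta\Big(\frac{\tilde g_{mM}}{\tilde g_{mk}}-1\Big),\qquad m\in[M],\ k<M,
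\end{equation}
are algebraically independent. EN $m$ stores $\alpha_k-\theta_{mk}\beta_k$ for $k<M$ and sends
\begin{equation}\label{eq:key2}
x_m=\sum_{k<M}\tilde g_{mk}(\alpha_k-\theta_{mk}\beta_k)=\sum_{k<M}\tilde g_{mk}(\alpha_k+\zeta\beta_k)-\tilde g_{mM}\,\zeta\sum_{k<M}\beta_k .
\end{equation}
This gives $\tilde y_k=\alpha_k+\zeta\beta_k$ for $k<M$, $\tilde y_M=-\zeta\sum_k\beta_k$ and $y_K=\sum_k\alpha_k$. It is an edge pattern with $(a,c,q)=(2M-2,M-1,2M)$.

\emph{Point (iii):} First let $K=M+1$. Give user $M$ a symbol $\gamma$ and user $K$ a symbol $\gamma'$, both stored at all ENs, and add $\tilde g_{mM}(\gamma+\zeta\gamma')$ to \eqref{eq:key2}. Users $k<M$ are unaffected, and
\begin{equation}
\tilde y_M=\gamma+\zeta\Big(\gamma'-\sum_k\beta_k\Big),\qquad y_K=\Big(\gamma+\sum_k\alpha_k\Big)+\zeta\gamma' .
\end{equation}
This is an edge pattern with $(a,c,q)=(2M,M+1,2K)$. For larger $K$, split each file into $\binom{K-1}{M}$ equal parts with the same placement, and serve each set of $M+1$ users in turn. The edge latency is $\binom K{M+1}\binom{K-1}M^{-1}(M+1)/M=K/M$.

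\emph{Point (iv):} Let $K=M+1$ and $\psi_m=h_{Km}\tilde g_{mM}$. By \eqref{eq:theta2}, the identity $\sum_mh_{Km}\tilde g_{m1}=1$ reads $\sum_m\psi_m\zeta/(\zeta+\theta_{m1})=1$. If all $\psi_m$ belonged to $\mathbb R(\theta)$, setting $\zeta=0$ would give a contradiction. So we may fix $m_0$ with $\psi_{m_0}\notin\mathbb R(\theta)$.

Give both $\gamma$ and $\gamma'$ to user $M$. EN $m_0$ stores $\gamma+\gamma'$, and every other EN stores $\gamma$. Each EN $m$ adds $\tilde g_{mM}$ times this stored symbol to \eqref{eq:key2}. User $K$ receives $(\gamma+\sum_k\alpha_k)+\psi_{m_0}\gamma'$, which has dimension two, and it broadcasts $\gamma'$. After cancelling $\gamma'$, user $k<M$ has $\alpha_k+\zeta\beta_k$ and user $M$ has $\gamma-\zeta\sum_k\beta_k$. This is a D2D pattern with $(a,c,q,b)=(2M,M,2K,1)$.

\emph{Point (v):} This is a variant of the compress-and-forward scheme of \cite{kss20}. Let $K=M$ and let $\theta$ consist of the entries of $\bH$. Only user $K$ has data, $\mathbf w_K\in R^M$, and EN $m$ stores and sends its $m$th entry. Every signal has dimension one. Users $1,\ldots,K-1$ broadcast their coordinates, so that user $K$ learns $\bH\mathbf w_K$ and hence $\mathbf w_K$. Here $(a,c,q,b)=(M,1,M,M-1)$.

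\emph{Point (vi):} Let $K<M$ and $a=M-K+1$, and let $\theta$ consist of the entries of the first $K-1$ rows of $\bH$. Clearing denominators, choose an $M\times a$ matrix $\mathbf C$ over $R$ whose columns are a basis of the null space of these rows. Only user $K$ has data, $\mathbf w_K\in R^a$, and EN $m$ stores and sends the $m$th entry of $\mathbf C\mathbf w_K$. The other users receive nothing. The $a$ entries of $(h_{K1},\ldots,h_{KM})\mathbf C$ are linearly independent over $\mathbb R(\theta)$, because $\mathbf C$ has full column rank and the $h_{Km}$ are new indeterminates. This is an edge pattern with $c=1$ and $q=a$, which completes the proof of Proposition~\ref{prop:points}.

\section{Minimum NDT}\label{sec:min}
Define the threshold
\begin{equation}
\mu_0=\begin{cases}1/(M-K+1)&\text{for }K<M,\\ 1/2&\text{for }K\in\{M,M+1\},\\ (M+1)/(2M)&\text{for }K\geq M+2.\end{cases}
\end{equation}

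\begin{theorem}\label{th:exact}
For all $M\geq3$, $K\geq2$, $N\geq K$, $r_F,r_D\geq0$ and $\mu_0\leq\mu\leq1$, the minimum NDT is
\begin{equation}\label{eq:main}
\delta^*(\mu,r_F,r_D)=\begin{cases}
1&\text{for }K<M,\\[2pt]
1+\dfrac{1-\mu}{\max\{K-1,\,r_F,\,r_D\}}&\text{for }K=M,\\[10pt]
\dfrac KM+\dfrac{(K/M-2\mu)^+}{\max\{M-1,\,r_F,\,2r_D\}}&\text{for }K=M+1,\\[10pt]
\dfrac KM&\text{for }K\geq M+2.
\end{cases}
\end{equation}
\end{theorem}

We discuss the result before proving it. Setting $K=2$ in the second line gives the formula of \cite[Theorem 1]{kss18} for $\mu\geq1/2$. In the $2\times2$ network, D2D links help when $r_D>\max\{1,r_F\}$. In the $K\times K$ network with $1/2\leq\mu<1$, they help if and only if $r_D>\max\{K-1,r_F\}$. Thus, the larger the network, the faster a D2D or fronthaul link must be to compete with the caches.

With caching alone, the $K\times K$ network has exactly $K(K-1)/(K-\mu)$ DoF for $\mu\geq1/2$. Halving the caches costs less than one DoF in total, whatever the value of $K$. For $K=50$ and $\mu=1/2$, the optimum is $49.49$ DoF, while the scheme of \cite{girgis17} gives $33.33$. With more users than ENs, caches of size $1/2+1/(2M)$ already match full cooperation.

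Coding within files cannot be dispensed with. For $M=K=3$, $\mu=1/2$ and $r_F=r_D=0$, the minimum NDT is $5/4$. The scheme of \cite{mn} gives $17/12$, and every uncoded placement has NDT at least $4/3$ \cite[Corollary 1]{girgis18}.

\textit{Achievability:} We use two known policies \cite[Lemma 2 and Proposition 3]{sts}. Cache-aided ZF has NDT $K/J$ at $\mu=1$. Soft transfer of precoded signals from the cloud has NDT $K/J+K/(Mr_F)$ at $\mu=0$. Since $\mu_0>1/M$ and $\delta^*$ is continuous on $(1/M,1)$, the slack $\epsilon$ in Proposition~\ref{prop:points} does not affect the values obtained by memory sharing.

The cases $K<M$ and $K\geq M+2$ are points (vi) and (iii). For $K=M$, memory sharing of ZF with point (i), with soft transfer, and with point (v) gives $1+(1-\mu)/r$ for $r=K-1$, $r=r_F$ and $r=r_D$, respectively. For $K=M+1$, point (iii) covers $\mu\geq K/(2M)$. For smaller $\mu$, memory sharing of point (iii) with point (ii), with soft transfer, and with point (iv) gives $K/M+(K/M-2\mu)/r$ for $r=M-1$, $r=r_F$ and $r=2r_D$, respectively.

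\textit{Converse:} We use the cut-set bound of \cite{sts}, extended to D2D links as in \cite{kss18,kss20}. A short proof is included in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
Every feasible family satisfies $\delta_E\geq K/J$ and
\begin{equation}\label{eq:cut}
\ell\delta_E+(M-\ell)r_F\delta_F+(K-\ell)r_D\delta_D\geq K-(M-\ell)(K-\ell)\mu,\qquad 0\leq\ell\leq J.
\end{equation}
\end{lemma}

The first inequality settles $K<M$ and $K\geq M+2$. Taking $\ell=M-1$ in \eqref{eq:cut} gives
\begin{align}
(K-1)(\delta_E-1)+r_F\delta_F+r_D\delta_D&\geq1-\mu&&\text{for }K=M,\\
(M-1)(\delta_E-K/M)+r_F\delta_F+2r_D\delta_D&\geq K/M-2\mu&&\text{for }K=M+1.
\end{align}
All terms on the left are nonnegative. Replacing each coefficient by the largest of the three yields \eqref{eq:main}, and Theorem~\ref{th:exact} is proved.

\textit{Remark:} For $K\geq M+2$ and $1/2\leq\mu<\mu_0$, serving each set of $M+1$ users in turn with point (ii) gives an NDT of $KM/(M^2-1)$. This is within a factor $M^2/(M^2-1)$ of the minimum.

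\section{Looseness of the Cut-Set Bound}\label{sec:beyond}
Let $\delta_{\rm LB}(\mu,r_F,r_D)$ be the minimum of $\delta_F+\delta_E+\delta_D$ over nonnegative triples that satisfy Lemma~\ref{lem:cut}. We have $\delta^*=\delta_{\rm LB}$ for the $2\times2$ network \cite{kss18} and, by Theorem~\ref{th:exact}, for large caches. We now show that equality does not hold in general.

With $\delta_F=\delta_D=0$, the $j$th inequality in \eqref{eq:cut}, $j\geq1$, reads $\delta_E\geq(M+K-j)\mu-K(M\mu-1)/j$. For $\mu\geq1/M$, the right-hand side is concave in $j$. Hence the lines $j=\ell$ and $j=\ell+1$ meet at a corner of the bound, located at
\begin{equation}
\mu_\ell=\frac K{MK-\ell(\ell+1)},\qquad \delta_\ell=(M+K-2\ell-1)\mu_\ell .
\end{equation}
The last corner, $\ell=J-1$, is where the bound reaches the full-cooperation value $K/J$. All the others are unachievable.

\begin{theorem}\label{th:loose}
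Let $M,K\geq3$, $N\geq K$ and $1\leq\ell\leq J-2$. If $(M-\ell)r_F<\ell$ and $(K-\ell)r_D<\ell$, and in particular if $r_F=r_D=0$, then
\begin{equation}
\delta^*(\mu_\ell,r_F,r_D)>\delta_{\rm LB}(\mu_\ell,r_F,r_D)=\delta_\ell .
\end{equation}
\end{theorem}

By continuity, the inequality is also strict on an interval around each $\mu_\ell$. For $M=K$ and $r_F=r_D=0$, the corner $\ell=K-2$ is the left end of the segment $1+(1-\mu)/(K-1)$ of the bound. By convexity, Theorems~\ref{th:exact} and~\ref{th:loose} show that this segment is the minimum NDT exactly on an interval $[\mu^\star,1]$ with $K/(3K-2)<\mu^\star\leq1/2$. For the $3\times3$ network of \cite{mn}, the minimum NDT at $\mu=3/7$ is strictly larger than $9/7$.

The proof rests on an information inequality for $3\times3$ linear channels. Consider a sequence of finite probability spaces indexed by $L$, and random vectors in $\mathbb C^T$ with $T=o(L)$. \emph{In entropies and in conditioning, such a vector stands for its quantization}, obtained by rounding down the real and imaginary parts of its entries. We write $a\lesssim b$ for $a\leq b+o(L)$.

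\begin{proposition}\label{prop:ineq}
Let $[h_{jp}]$ be a fixed $3\times3$ complex matrix such that all its square submatrices, and also the matrix $[1/h_{jp}]$, are invertible. Let $V,s_1,s_2,s_3$ be discrete random variables, let $\bx_p$ be a function of $(V,s_p)$, and let $\by_j=\sum_ph_{jp}\bx_p$. Suppose that, for some $n=n(L)$ and all $j,p\in[3]$,
\begin{equation}\label{eq:hyp}
H(\bx_p|V,\by_j)\lesssim n,\qquad H(\by_j|V,s_p)\lesssim n,\qquad H(\bx_1,\bx_2,\bx_3|V,\by_j,s_p)\gtrsim n .
\end{equation}
Then $H(\by_1|V,\by_3)\lesssim n$.
\end{proposition}

The idea is as follows. Once one output or one cache is fixed, \eqref{eq:hyp} says that three signals of entropy $n$ are pairwise nearly independent and sum to a constant. Such signals behave like elements of an additive group. Comparing the groups obtained in different ways shows that they are invariant under multiplication by all cross-ratios of the channel gains. Passing through the channel then cannot increase the entropy. A code that meets a corner of the cut-set bound would satisfy \eqref{eq:hyp}, but would need exactly such an increase. Proposition~\ref{prop:ineq} is proved in Appendix~\ref{app:ineq}, and Theorem~\ref{th:loose} in Appendix~\ref{app:loose}.

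\section{Conclusions}
We have found the minimum NDT of a D2D-aided F-RAN of any size when the ENs cache about half of the library or more. In this range, coded placement removes almost all interference, and D2D and fronthaul links help only if their rates grow with the network. For smaller caches, the cut-set bound can fail, so that a complete characterization needs converses that use the arithmetic of the channel gains. The exact NDT for $\mu<\mu_0$ remains open in general, and we have not quantified the gap in Theorem~\ref{th:loose}. Other open questions concern coding across files, imperfect channel knowledge, and the very large files that the schemes require.

\appendices
\section{Proof of Lemma \ref{lem:pattern}}\label{app:pattern}
We use the following theorem of Kleinbock \cite[Theorem 1.1]{kleinbock}, stated in homogeneous form. Let $\varphi_1,\ldots,\varphi_\nu$, $\nu\geq2$, be holomorphic and linearly independent over $\mathbb R$ on a connected open subset of $\mathbb C^d$. Then, for almost every point and every $\epsilon'>0$, there is $\kappa>0$ such that
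\begin{equation}\label{eq:dioph}
\Big|\sum_in_i\varphi_i\Big|\geq\kappa\big(\max_i|n_i|\big)^{-(\nu-2)/2-\epsilon'}\quad\text{for all nonzero }(n_1,\ldots,n_\nu)\in\mathbb Z^\nu .
\end{equation}

\emph{Symbols:} Let $\theta$ have $D$ components, and fix an integer $n$ and $\epsilon>0$. Restrict the data polynomials to have degree less than $n$ in each variable and coefficients in $\{0,\ldots,Q-1\}$. For a constant $c_0$ that depends only on the pattern, all stored forms and coordinates then have degree less than $n+c_0$ in each variable and coefficients of magnitude at most $c_0Q$. Put $N_0=n^D$ and $N_1=(n+c_0)^D$. A \emph{super-symbol} is a tuple $(\mathbf w_1,\ldots,\mathbf w_K)$ of such data. Its alphabet $\mathcal A$ satisfies $\log|\mathcal A|=aN_0\log Q$.

\emph{Placement:} By the Gilbert--Varshamov argument, there is a code in $\mathcal A^{T_0}$ with minimum distance greater than $2\epsilon T_0$ and at least $2^{-T_0}|\mathcal A|^{(1-2\epsilon)T_0}$ codewords. Encode each file with this code. For every super-symbol of every file, each EN stores the coefficients of its $c$ forms. This takes at most $cN_1\log(2c_0Q+1)$ bits per super-symbol, and depends on neither $\bH$ nor the demands.

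\emph{Delivery:} To deliver one super-symbol to every user, apply the pattern under each of the $K$ cyclic shifts of the user labels. A user in role $k$ is sent the component $\mathbf w_k$ of its own super-symbol. Every user takes every role once.

For an edge pattern, multiply the signals of shift $i$ by a new free variable $\xi_i$, and add the $K$ shifts in one channel use. Each noiseless received signal is then an integer combination of $\nu=qN_1$ functions, each of the form $\xi_i\cdot(\text{monomial in }\theta)\cdot\phi$, with $\theta$ and $\phi$ taken from shift $i$. These functions of $(\bH,\zeta,\xi)$ are linearly independent over $\mathbb R$ by the definition of a pattern.

For a D2D pattern, use one channel use per shift. Each helper's signal, and each other user's signal after cancellation, is an integer combination of $\nu=qN_1/K$ linearly independent functions. Each user broadcasts at most $bN_1\log(2c_0Q+1)$ bits per super-symbol.

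In both cases a super-symbol occupies $qN_1/\nu$ channel uses. By Fubini's theorem, for almost every $\bH$ we can fix $\zeta$ and $\xi$ so that \eqref{eq:dioph} holds at all users with $\epsilon'=\epsilon/4$. The transmitted signals are bounded by $\kappa_1Q$, with $\kappa_1$ independent of $P$. Scale them by $\sqrt P/(\kappa_1Q)$ to meet the power constraint, and set $Q=\lfloor P^{(1-\epsilon)/\nu}\rfloor$. By \eqref{eq:dioph}, distinct values of a user's coordinates give received points at distance at least
\begin{equation}
\kappa_2\sqrt P\,Q^{-\nu/2-\epsilon/4}\geq\kappa_2P^{\epsilon/4},
\end{equation}
where $\kappa_2>0$ is independent of $P$. Thus nearest-point decoding, performed first by the helpers if there are any, recovers all coordinates with probability tending to one as $P\to\infty$, uniformly in the data. For large $P$, each super-symbol is wrong with probability at most $\epsilon/2$. Given the data, these errors are independent across super-symbols, so the outer code gives $P_e\to0$ as $T_0\to\infty$.

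As $P\to\infty$, the cache size, $\delta_E$ and $r_D\delta_D$ are at most $c/a$, $q/a$ and $b/a$, respectively, times $N_1/[(1-\epsilon)(1-2\epsilon)N_0]$. This factor tends to one as $n\to\infty$ and $\epsilon\to0$, which completes the proof.

\section{Proof of Lemma \ref{lem:cut}}\label{app:cut}
In this appendix, signals are not quantized. Let $d_k=k$ and $\mathbf f=(f_1,\ldots,f_K)$, and let $\bar{\mathbf f}$ denote the other files. Constants in $O(\cdot)$ depend only on $\bH$. The D2D messages are functions of $\by_{[K]}$, so Fano's inequality gives $H(\mathbf f|\by_{[K]})=o(L)$. Since $\bH$ has rank $J$, we get $KL\leq JT_E\log P+O(T_E)+o(L)$, and hence $\delta_E\geq K/J$.

Now take a set $A$ of $\ell$ users and a set $S$ of $M-\ell$ ENs. The messages $\mathbf v_A$ can be computed recursively from $(\by_A,\mathbf v_{A^c})$, so $H(f_A|\by_A,\mathbf v_{A^c})=o(L)$. The signals $\bx_S$ are determined by $f_A$, $\bar{\mathbf f}$, $\mathbf u_S$ and the cached parts $s_{m,k}$ with $m\in S$ and $k\in A^c$. The submatrix $\bH_{A,S^c}$ is almost surely invertible, so $\by_{A^c}$ is a linear function of $(\by_A,\bx_S)$ plus Gaussian noise whose variance does not depend on $P$. Hence $I(\mathbf f;\by_{A^c}|\by_A,\bx_S)=O(T_E)$, and $H(\mathbf f|\by_A,\bx_S)\leq O(T_E)+o(L)$. By the chain rule,
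\begin{equation}
KL\leq I(\mathbf f;\by_A|\bar{\mathbf f})+H(\mathbf v_{A^c})+H(\mathbf u_S)+(M-\ell)(K-\ell)\mu L+O(T_E)+o(L).
\end{equation}
The first three terms are at most $[\ell T_E+(K-\ell)r_DT_D+(M-\ell)r_FT_F]\log P+O(T_E)$. Dividing by $L$ and taking limits gives \eqref{eq:cut}.

\section{Proof of Proposition \ref{prop:ineq}}\label{app:ineq}
Write $X\doteq Y$ if the entries of $X-Y$ are bounded by a constant independent of $L$. If $X\doteq\sum_ic_iY_i$ for fixed scalars $c_i$, then $H(X|Y_1,Y_2,\ldots)=O(T)\lesssim0$. We use this fact throughout. In particular, multiplication by a fixed nonzero scalar changes entropies only by $o(L)$.

We also use two standard inequalities \cite{kv,tao}, namely the Kaimanovich--Vershik inequality and the Ruzsa triangle inequality:
\begin{align}
H(X+Y+Z)&\lesssim H(X+Y)+H(Y+Z)-H(Y)&&\text{for independent }X,Y,Z,\label{eq:kv}\\
H(X-Y)&\lesssim H(X-Z)+H(Z-Y)-H(Z)&&\text{for }Z\text{ independent of }(X,Y).\label{eq:ruzsa}
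\end{align}
They hold exactly for the quantized vectors, and rounding costs $O(T)$. Note that $X$ and $Y$ may be dependent in \eqref{eq:ruzsa}. Indeed, the pairs $(X-Z,Z-Y)$ and $(X,Y)$ each determine $X-Y$ and together determine $(X,Y,Z)$, so \eqref{eq:ruzsa} follows from submodularity.

Let $\omega$ denote the underlying sample point. A \emph{copy of $\omega$ given $W$} is a new sample from the conditional distribution of $\omega$ given the value $W(\omega)$. Different copies are independent given $\omega$. For copies $\omega'$ and $\omega''$, we write $X'=X(\omega')$ and $X''=X(\omega'')$.

\subsection{Three Signals with a Constant Sum}
The next lemma is a form of Tao's entropic Balog--Szemer\'edi--Gowers argument \cite{tao}.

\begin{lemma}\label{lem:bsg}
Let $e_1,e_2,e_3$ be random vectors and $U,R_1,R_2$ discrete random variables. Suppose that, up to $\doteq$, the sum $\Sigma=e_1+e_2+e_3$ is a function of $U$, and $e_i$ is a function of $(U,R_i)$ for $i=1,2$. Suppose also that $H(e_i|U)\lesssim n$ for all $i$, that $H(e_2|U,R_1)\gtrsim n$, and that $H(e_1|U,R_2)\gtrsim n$. If $\omega'$ and $\omega''$ are copies of $\omega$ given $(U,R_1)$ and $(U,R_2)$, respectively, then $H(e_2'+e_1''|\omega)\lesssim n$.
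\end{lemma}
\begin{IEEEproof}
Put $t=e_2'+e_1''$, $X=(e_3,e_3',e_3'')$ and $Y=(e_2',e_1'')$. We have
\begin{equation}
e_3'\doteq\Sigma-e_1-e_2',\qquad e_3''\doteq\Sigma-e_1''-e_2,\qquad e_3'+e_3''-e_3\doteq\Sigma-t .
\end{equation}
Given $U$, up to $o(L)$ bits, each of $X$ and $Y$ thus determines $t$, and $(X,Y)$ determines $(e_1,e_2)$. Hence
\begin{equation}
H(t|\omega)\leq H(t|U)\lesssim I(X;Y|U)\lesssim5n-H(e_1,e_2,e_2',e_1''|U).
\end{equation}
The last entropy is at least $H(e_1|U)+H(e_2|U,e_1)+H(e_2'|\omega)+H(e_1''|\omega)$. The first and fourth terms are at least $H(e_1|U,R_2)$, and the other two are $\gtrsim H(e_2|U,R_1)$. So the sum is $\gtrsim4n$.
\end{IEEEproof}

\subsection{Multipliers Form a Field}
A \emph{law} $\sA$ assigns to each $\omega$ a finitely supported distribution on $\mathbb C^T$. Let $H(\sA)$ be its entropy averaged over $\omega$. The laws $c\sA$ and $\sA+\sB$ are defined by scaling a sample and by adding samples that are independent given $\omega$. Inequalities \eqref{eq:kv} and \eqref{eq:ruzsa} apply for each $\omega$ and can be averaged.

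For laws of entropy $n+o(L)$, write $\sA\sim\sB$ if $H(\sA+\sB)\lesssim n$. This relation is symmetric and is preserved when both sides are multiplied by a nonzero scalar. It is transitive by \eqref{eq:kv}, since adding an independent term does not decrease entropy. Thus $\sA\sim\sB$ implies $\sA\sim\sA$. Let $A_0,A_1,A_2$ be independent samples of $\sA$. Then \eqref{eq:ruzsa} with $(X,Y,Z)=(A_0,A_1,-A_2)$ gives $\sA\sim-\sA$. Signs are therefore immaterial in the relation $\sim$.

As in sum-product theory \cite{bkt}, if $\sA\sim\sA$, then
\begin{equation}
\mathbb F(\sA)=\{0\}\cup\{c\neq0:\ \sA\sim c\sA\}
\end{equation}
is a subfield of $\mathbb C$. It contains $\pm1$, and it is closed under products and inverses by scaling and transitivity. For nonzero $c,c'\in\mathbb F(\sA)$, \eqref{eq:ruzsa} with $Z=-c'A_2$ gives
\begin{equation}
H\big(A_0+(c+c')A_1\big)\lesssim H(A_0+cA_1+c'A_2)+H(c'A_1-c'A_2)-n\lesssim n,
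\end{equation}
where the first term on the right is $\lesssim n$ by \eqref{eq:kv} with $Y=A_0$. So $c+c'\in\mathbb F(\sA)$. Also, $\mathbb F(\sA)=\mathbb F(\sB)$ whenever $\sA\sim c\sB$ for some $c\neq0$.

\subsection{The Field Contains the Cross-Ratios of the Channel}
In this subsection, $\bH=[h_{jp}]$ and $\bH^{-1}=[g_{pj}]$. For $j,p\in[3]$, let $\omega^{jp}$ be a copy of $\omega$ given $(V,\by_j,s_p)$, and let $\Delta$ denote the change in a signal from $\omega$ to $\omega^{jp}$. Write $[3]=\{p,m,m'\}=\{j,k,k'\}$, and put $u=h_{jm}\Delta\bx_m$. Since $\Delta\bx_p=0$ and $\Delta\by_j\doteq0$, we have $h_{jm'}\Delta\bx_{m'}\doteq-u$. By the cofactor formula for $\bH^{-1}$,
\begin{equation}
\Delta\by_k\doteq\frac{h_{km}h_{jm'}-h_{km'}h_{jm}}{h_{jm}h_{jm'}}\,u=\pm\frac{g_{pk'}\det\bH}{h_{jm}h_{jm'}}\,u .
\end{equation}
Therefore, for both $k\neq j$,
\begin{equation}\label{eq:sigma}
g_{pk}\Delta\by_k\doteq\pm\sigma_{jp}u,\qquad \sigma_{jp}=\det\bH\cdot\frac{g_{p1}g_{p2}g_{p3}}{h_{j1}h_{j2}h_{j3}}\cdot\frac{h_{jp}}{g_{pj}} .
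\end{equation}
Let $\sA_{jp}$ be the law of $u$ given $\omega$. Given $(V,\by_j,s_p)$, any one of $\bx_m,\bx_{m'},\by_k,\by_{k'}$ determines $(\bx_1,\bx_2,\bx_3)$ up to $o(L)$ bits. By \eqref{eq:hyp}, each of them has conditional entropy $n+o(L)$, and so $H(\sA_{jp})=n+o(L)$.

We apply Lemma~\ref{lem:bsg} in two ways. First take $U=(V,\by_j)$, the three vectors $h_{jm}\bx_m$, $m\in[3]$, and $(R_1,R_2)=(s_p,s_{p'})$. Then take $U=(V,s_p)$, the three vectors $g_{pk}\by_k$, $k\in[3]$, whose sum is $\bx_p$, and $(R_1,R_2)=(\by_j,\by_{j'})$. The hypotheses hold by \eqref{eq:hyp} and the previous paragraph. We obtain, for $p\neq p'$ and $j\neq j'$,
\begin{equation}\label{eq:links}
\sA_{jp}\sim\sA_{jp'},\qquad \sigma_{jp}\sA_{jp}\sim\sigma_{j'p}\sA_{j'p} .
\end{equation}
All nine laws thus have the same field $\mathbb F$. Following \eqref{eq:links} around the cycle $jp,\,jp',\,j'p',\,j'p,\,jp$ shows that $\mathbb F$ contains every cross-ratio $\sigma_{jp}\sigma_{j'p'}/(\sigma_{jp'}\sigma_{j'p})$.

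Call a matrix with nonzero entries \emph{$\mathbb F$-rational} if scaling its rows and columns by nonzero complex numbers makes all its entries lie in $\mathbb F$. This holds if and only if its cross-ratios lie in $\mathbb F$. The property is preserved by transposition, entrywise inversion and matrix inversion. By \eqref{eq:sigma}, the matrix $[g_{pj}/h_{jp}]$ is $\mathbb F$-rational.

Now let $\mathbf B=[1/h_{jp}]$. Let $\Pi$, $\Pi_j$ and $\Pi^p$ be the products of all entries of $\bH$, of its $j$th row, and of its $p$th column, respectively. The $(j,p)$ cofactor of $\mathbf B$ is minus that of $\bH$ divided by the four entries of $\bH$ outside row $j$ and column $p$. That is, it equals
\begin{equation}
-\det\bH\cdot\frac{\Pi_j\Pi^p}{\Pi}\cdot\frac{g_{pj}}{h_{jp}} .
\end{equation}
(This identity is related to Kontsevich's periodicity for $3\times3$ matrices \cite{is}.) Since $\mathbf B$ is invertible, $\mathbf B^{-1}$ is $\mathbb F$-rational. Hence so are $\mathbf B$ and $\bH$.

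\subsection{Conclusion of the Proof}
Put $U=(V,\by_3)$ and $e_m=h_{3m}\bx_m$. Then
\begin{equation}
\by_1=\lambda_1e_1+\lambda_2e_2+\frac{h_{13}}{h_{33}}\by_3,\qquad \lambda_m=\frac{h_{1m}}{h_{3m}}-\frac{h_{13}}{h_{33}}\neq0 .
\end{equation}
The ratio $\lambda_1/\lambda_2$ is unchanged by row and column scaling of $\bH$, so it lies in $\mathbb F$. Let $\omega'=\omega^{31}$, $\omega''=\omega^{32}$ and $\Phi=(U,s_2)$. By \eqref{eq:links}, we have $\lambda_1\sA_{32}\sim\lambda_2\sA_{31}$, that is, $H(\lambda_1e_1''+\lambda_2e_2'|\omega)\lesssim n$. Moreover,
\begin{equation}
I(e_1'',e_2';\omega|\Phi)\leq H(e_1''|U)+H(e_2'|U)-H(e_1'',e_2'|\omega)\lesssim0 .
\end{equation}
Hence $H(\lambda_1e_1''+\lambda_2e_2'|\Phi)\lesssim n$.

Given $\Phi$, the copy $\omega''$ is independent of $(\omega,\omega')$ and has the same distribution as $\omega$. From $\sA_{32}\sim-\sA_{32}$ we get $H(e_1-e_1''|\Phi)\lesssim n$. Applying \eqref{eq:ruzsa} given $\Phi$, with $(X,Y,Z)=(\lambda_1e_1,-\lambda_2e_2',\lambda_1e_1'')$, gives $H(\lambda_1e_1+\lambda_2e_2'|\Phi)\lesssim n$. The conditioning on $s_2$ can be dropped, because
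\begin{equation}
I(e_1,e_2';\Phi|U)\lesssim2n-H(e_1|\Phi)-H(e_2'|\omega)\lesssim0 .
\end{equation}
Finally, $e_1=e_1'$ and $U=U'$, and $\omega'$ has the same distribution as $\omega$. Therefore $H(\lambda_1e_1+\lambda_2e_2|U)\lesssim n$, and so $H(\by_1|V,\by_3)\lesssim n$.

\section{Proof of Theorem \ref{th:loose}}\label{app:loose}
At $\mu=\mu_\ell$, the triple $(\delta_F,\delta_E,\delta_D)=(0,\delta_\ell,0)$ satisfies Lemma~\ref{lem:cut}. The $\ell$th inequality in \eqref{eq:cut} can be written as
\begin{equation}\label{eq:slack}
\ell(\delta_F+\delta_E+\delta_D-\delta_\ell)\geq[\ell-(M-\ell)r_F]\delta_F+[\ell-(K-\ell)r_D]\delta_D ,
\end{equation}
where both brackets are positive. Hence $\delta_{\rm LB}=\delta_\ell$.

Suppose that $\delta^*=\delta_\ell$, and take a sequence of feasible families whose NDTs tend to $\delta_\ell$. By \eqref{eq:slack}, their $\delta_F$ and $\delta_D$ tend to zero. Fix a matrix $\bH$ for which all these families work and the invertibility conditions below hold; almost every $\bH$ qualifies. Choosing one code from each family, we obtain a sequence with $P,L\to\infty$ and $P_e\to0$, in which the fronthaul and D2D messages have entropy $o(L)$. Put
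\begin{equation}
w=\mu_\ell L,\qquad \tau=(M+K-2\ell-1)w,\qquad n=(K-\ell)w .
\end{equation}
Then $T_E\log P\lesssim\tau$, and so $T=T_E=o(L)$. We will contradict Proposition~\ref{prop:ineq}, whose conventions we adopt.

\subsection{Basic Entropy Bounds}
Let $d_k=k$, let $\yb_k=\sum_mh_{km}\bx_m$ be the noiseless outputs, and let $V_0$ consist of the unrequested files and all fronthaul messages. Then $H(f_1,\ldots,f_K|V_0)\gtrsim KL$, and
\begin{equation}\label{eq:basic}
H(\yb_k)\lesssim\tau,\qquad H(f_k|\yb_k)\lesssim0 .
\end{equation}
The first bound follows from the power constraint. For the second, Fano's inequality and the small size of the D2D messages show that the noisy output determines $f_k$ up to $o(L)$ bits. That output differs from the quantized $\yb_k$ by a vector of power at most $3$, so it provides at most $T\log3$ further bits about $f_k$.

For a set $A$ of users and a set $S$ of ENs, let $\Psi(A,S)=H(\yb_A,s_S|V_0)$. By \eqref{eq:basic}, the outputs $\yb_A$ reveal the files $f_A$, so
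\begin{equation}\label{eq:onecache}
H(s_m|V_0,\yb_A)\lesssim(K-|A|)w\quad\text{for every }m .
\end{equation}
It follows that $\Psi(A,S)\lesssim B(|A|,|S|)$, where $B(i,j)=i\tau+j(K-i)w$. If $|A|+|S|=M$, then $\bH_{A,S^c}$ is invertible. In that case $(V_0,\yb_A,s_S)$ determines all inputs, hence all outputs and all requested files, up to $o(L)$ bits, and so $\Psi(A,S)\gtrsim KL$. Direct computation gives
\begin{equation}\label{eq:tight}
B(\ell,M-\ell)=B(\ell+1,M-\ell-1)=\big(MK-\ell(\ell+1)\big)w=KL .
\end{equation}

\subsection{Reduction to Three ENs and Three Users}
Choose a set $A$ of $\ell-1$ users and a set $S$ of $M-\ell-2$ ENs, both disjoint from $[3]$. This is possible since $1\leq\ell\leq J-2$. Let $G$ be the set of the remaining $\ell-1$ ENs outside $[3]$. Put $V=(V_0,\yb_A,s_S)$ and
\begin{equation}
\tilde\bH=\bH_{[3],[3]}-\bH_{[3],G}\bH_{A,G}^{-1}\bH_{A,[3]},
\end{equation}
with no second term if $\ell=1$. Given the entries of $\bH$ outside $\bH_{[3],[3]}$, the matrix $\tilde\bH$ has a density. So it almost surely satisfies the invertibility conditions of Proposition~\ref{prop:ineq}.

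For $j\in[3]$, the vector $\yb_j$ differs from $\sum_{p\leq3}\tilde h_{jp}\bx_p$ by a linear combination of $\yb_A$ and $\bx_S$. Given $V$, the two are therefore interchangeable up to $o(L)$ bits. Likewise, $(V,\bx_1,\bx_2,\bx_3)$ determines all inputs up to $o(L)$ bits. It thus suffices to check \eqref{eq:hyp} with $\yb_j$ as the outputs.

The first condition, $H(\bx_p|V,\yb_j)\lesssim n$, follows from \eqref{eq:onecache} applied to the $\ell$ users $A\cup\{j\}$. For the third, the inputs determine the requested files, so by \eqref{eq:tight},
\begin{equation}
H(\bx_1,\bx_2,\bx_3|V,\yb_j,s_p)\gtrsim KL-B(\ell,M-\ell-1)=n .
\end{equation}
For the second, let $S'=S\cup\{p\}$, and let $Z=(s_{m,j})_{m\in S'}$ be the part of file $f_j$ cached by these $M-\ell-1$ ENs. Take a set $A'$ of $\ell+1$ users that does not contain $j$. Then
\begin{equation}
KL\lesssim\Psi(A',S')\lesssim(\ell+1)\tau+(K-\ell-2)|S'|w+H(Z),
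\end{equation}
and \eqref{eq:tight} gives $H(Z)\gtrsim|S'|w$. Since $H(Z|\yb_j)\lesssim0$ by \eqref{eq:basic}, we conclude that
\begin{equation}
H(\yb_j|V,s_p)\leq H(\yb_j|Z)\lesssim\tau-(M-\ell-1)w=n .
\end{equation}

Proposition~\ref{prop:ineq} now gives $H(\yb_1|V,\yb_3)\lesssim n$. On the other hand, adding one EN to $(A\cup\{1,3\},S)$ brings the total number of nodes to $M$. By \eqref{eq:onecache}, we thus have $\Psi(A\cup\{1,3\},S)\gtrsim KL-(K-\ell-1)w$. Also, $\Psi(A\cup\{3\},S)\lesssim B(\ell,M-\ell-2)=KL-2(K-\ell)w$. Subtracting,
\begin{equation}
H(\yb_1|V,\yb_3)\gtrsim(K-\ell+1)w=n+\mu_\ell L .
\end{equation}
This contradiction completes the proof.

\end{document}
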